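\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title{The index gap for monotone GKM manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed monotone symplectic manifold of dimension $2n$ and index $\iota$ with a Hamiltonian torus action of GKM type. We prove that either $\iota\geq n$ or $\iota\leq (3n+2)/4$. No assumption is made on the Betti numbers or on the rank of the torus. The bound is attained by the Grassmannian $\Gr(2,5)$ and by the spinor tenfold. In particular, a smooth Fano variety of GKM type and of index greater than $(3n+2)/4$ is a projective space or a quadric. The proof counts the torus fixed lines through a fixed point and then determines the tangent weights at an extremal fixed point.
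\end{abstract}

\maketitle

\section{Motivation and results}

\subsection{Motivation}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. We call $M$ \emph{monotone of index} $\iota>0$ if $c_1(M)=\iota[\omega]$ and $[\omega]$ is a primitive integral class. Smooth Fano varieties are the basic examples. A Fano variety with $\iota\geq n$ is a projective space or a quadric (\cite{KO73}). The cases $\iota=n-1$ and $\iota=n-2$ were treated by Fujita and Mukai (\cite{Fuj90, Muk89}). Apart from weighted complete intersections, their lists end with $\Gr(2,5)$ in dimension $6$ and with the spinor variety in dimension $10$.

It is a standing problem to find symplectic counterparts of these theorems in the presence of a Hamiltonian torus action, and first of all to decide which pairs $(n,\iota)$ occur. A standard class for this problem is that of \emph{GKM actions} (\cite{GKM98, GZ01}): the fixed points are isolated, and the weights at each of them are pairwise linearly independent. This class contains all toric manifolds and all coadjoint orbits of compact groups. It also contains actions with no invariant K\"ahler structure (\cite{Tol98}).

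The earlier work mainly concerns the top few values of $\iota$. Hattori (\cite{Hat84}) and H.~Li (\cite{Li23, Li26}) treated $\iota=n+1$ and $\iota=n$ for circle actions with $n+1$ fixed points. Sabatini (\cite{Sab17}) proved that $\iota\leq n+1$ for Hamiltonian circle actions with isolated fixed points, and found relations among the Chern numbers when $\iota\geq n-2$. Godinho, von Heymann and Sabatini (\cite{GHS17}) obtained bounds on the Betti numbers of monotone GKM manifolds in terms of the index. For recent finiteness results under the stronger GKM$_3$ condition, see \cite{KSZ26}.

\subsection{Results}
We show that about a quarter of the possible values of the index never occur.

\begin{theorem}[Proposition \ref{mainpr}]\label{mainthm}
Let $M$ be a monotone symplectic manifold of dimension $2n$ and index $\iota$ with a Hamiltonian GKM action. Suppose that $\iota>\frac{3n+2}{4}$. Then
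\begin{enumerate}
\item $\iota\geq n$, and
\item if $M$ is a smooth Fano variety, it is isomorphic to $\PP^n$ or to a smooth quadric.
\end{enumerate}
\end{theorem}

The inequality cannot be relaxed. With the action of a maximal torus, $\Gr(2,5)$ and the spinor tenfold are GKM manifolds with $(n,\iota)=(6,5)$ and $(10,8)$. Both satisfy $\iota=\frac{3n+2}{4}$. As special cases of the theorem, $\iota=n-1$ forces $n\leq 6$, and $\iota=n-2$ forces $n\leq 10$. These are the dimensions at which the lists of Fujita and Mukai end.

The proof has two steps. At most $n$ torus fixed lines pass through a fixed point. We use this count to show that the spectrum of equivariant quantum cohomology has a rational component through an extremal fixed point $p_0$, and that the solution of the quantum differential equation attached to $p_0$ is hypergeometric. The shift operator then forces the weights at $p_0$ to look like those of a complete intersection. Comparing them with the length of the moment interval leaves room for at most one equation, of degree two.

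\subsection{Comments on Theorem \ref{mainthm}}
Several ideas in the proof are due to others. Shift operators go back to Seidel (\cite{Sei97}) and to Braverman, Maulik and Okounkov (\cite{BMO11}). Their action on solutions by ratios of Gamma functions is taken from Iritani (\cite{Iri17}). Equation \eqref{lagr} is a form of Teleman's principle that equivariant quantum cohomology defines a Lagrangian subvariety (\cite{Tel14, GMP23}). Lemma \ref{oresato} is a special case of the Ore--Sato theorem (see \cite{AP02}). The identity \eqref{cyclo} is of the type that Hattori used in \cite{Hat84}.

The GKM condition is essential only in Lemma \ref{lines}. We do not prove the same bound for arbitrary circle actions with isolated fixed points, and we do not classify the case $\iota=\frac{3n+2}{4}$.

\subsection{Plan of the paper}
Section 2 states the facts from Gromov--Witten theory that we use. Section 3 studies the spectral curve by counting fixed lines. Section 4 computes the weights at $p_0$ and proves the theorem.

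\subsection*{Notations and conventions}
\begin{itemize}
\item Cohomology has complex coefficients. A class in $\rH^{2k}$ is said to have degree $k$.
\item We put $c=n+1-\iota$. The inequality $\iota>\frac{3n+2}{4}$ is equivalent to $n\geq 4c-1$.
\item The torus is denoted by $T$, and its fixed point set by $M^T$.
\end{itemize}

\section{Preliminary}
We argue by contradiction. From now on, $M$ is a monotone Hamiltonian GKM manifold with $c\geq 2$ and $n\geq 4c-1$. These assumptions give
\begin{equation}\label{range}
2(\iota-c)\geq n+1,\qquad 3c<n.
\end{equation}

\subsection{A circle in the torus}\label{circle}
The orbits of dimension at most one form a finite union of invariant symplectic spheres, called \emph{edges}. Each edge joins two fixed points, and the edges at $p\in M^T$ correspond bijectively to the $n$ weights at $p$.

Choose a homomorphism $S^1\to T$ such that, at each fixed point, the $n$ weights restrict to distinct nonzero integers. The fixed set of this circle is $M^T$. Let $H=\bigoplus_k H^k$ be the $S^1$-equivariant cohomology of $M$, where $H^k=\rH^{2k}_{S^1}(M)$. It is a free $\CC[t]$-module, and it embeds in $\bigoplus_{p\in M^T}\CC[t]$. Put
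\[
x=\tfrac{1}{\iota}\,c_1^{S^1}(M)\in H^1,\qquad x|_p=a_pt.
\]
Thus $\iota a_p$ is the sum of the weights at $p$. We call $a_p$ the \emph{level} of $p$. After replacing the homomorphism by its $\iota$-th power, all levels are integers. If an edge of area $d$ joins $p$ to $r$ and has weight $w$ at $p$, then
\begin{equation}\label{edge}
a_p-a_r=dw.
\end{equation}

Exactly one fixed point $p_0$ has only positive weights. We denote these weights by $w_1,\dots,w_n$ and the level of $p_0$ by $a_0>0$. By \eqref{edge}, every other fixed point has smaller level. After inverting the circle if necessary, we have
\begin{equation}\label{extreme}
-a_0\leq a_p<a_0\qquad\text{for all } p\in M^T\setminus\{p_0\}.
\end{equation}

We write $\int:H\to\CC[t]$ for integration over $M$. It vanishes in degrees less than $n$. It is given by $\int\alpha=\sum_p \alpha|_p/(e_pt^n)$, where $e_p$ is the product of the weights at $p$. The equivariant class of $p$ is denoted by $[p]\in H^n$.

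\subsection{Quantum cohomology and fixed lines}
The equivariant quantum product $*$ makes $H[q]$ a commutative graded $\CC[t,q]$-algebra, where $\deg q=\iota$. It reduces to the cup product at $q=0$ (\cite{GK95, Giv96}; for monotone manifolds see also \cite{GMP23}).

Two-pointed spheres of area $d$ define an equivariant class on $M\times M$ of degree $n+1-d\iota$. For $d\geq 2$ this degree is negative by \eqref{range}. For $d=1$ we get a symmetric class $Z\in H\otimes_{\CC[t]}H$ of degree $c$. By the divisor axiom,
\begin{equation}\label{divisor}
x*\alpha=x\alpha+qA\alpha,\qquad A\alpha=\Big(1\otimes\int\Big)\big(Z\cdot(1\otimes\alpha)\big).
\end{equation}

\begin{notation}
Put $C_p=A[p]\in H^c$. Then $C_p|_r=Z|_{(p,r)}$. A fixed point $r\neq p$ is a \emph{partner} of $p$ if $C_p|_r\neq 0$.
\end{notation}

\begin{lemma}\label{lines}
A fixed point $p$ has at most $n$ partners. The levels of $p$ and of its partners are pairwise distinct.
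\end{lemma}
\begin{proof}
The class $Z$ is the restriction of the analogous $T$-equivariant class $Z_T$. Fix a $T$-invariant compatible almost complex structure. For $r\neq p$, the value of $Z_T$ at $(p,r)$ is the equivariant integral of $1$ over the space $\cK$ of holomorphic spheres of area one whose two marked points map to $p$ and $r$.

The area is minimal, so there is no bubbling and there are no multiple covers. Hence $\cK$ is compact, and it is the zero set of an equivariant section of a vector bundle over a finite-dimensional $T$-manifold. By the localization theorem, the integral vanishes unless $T$ has a fixed point in $\cK$ (cf.\ \cite{MT06}, and \cite{GP99} in the projective case).

A fixed point of $\cK$ is a sphere that $T$ rotates about the marked points. So it is an edge of area one from $p$ to $r$. There are $n$ edges at $p$, and their weights are distinct and nonzero. Both claims now follow from \eqref{edge}.
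\end{proof}

\subsection{The shift operator}
Let $\hbar$ be a variable of degree one. The quantum connection is the operator $D=\hbar\, q\partial_q+x*$ on $H[\hbar,q^{\pm1}]$.

Let $E\to\PP^1$ be the bundle with fiber $M$ associated with the circle action and with $\cO(-1)$. A fixed point with weights $w$ gives a section of $E$ with normal bundle $\bigoplus_w\cO(-w)$. The \emph{shift operator} $\bS$ counts holomorphic sections of $E$, equivariantly for the circle action and for the rotation of $\PP^1$. A section with vertical Chern number $d\iota$ is counted with the factor $q^d$.

\begin{proposition}[\cite{Sei97, MT06, LJ21, GMP23}; for projective $M$, \cite{BMO11, Iri17}]\label{shift}
The operator $\bS$ is a $\CC[\hbar,q^{\pm1}]$-linear endomorphism of $H[\hbar,q^{\pm 1}]$ of degree zero with the following properties.
\begin{enumerate}
\item $\bS\circ t=(t-\hbar)\circ\bS$ and $\bS\circ D=D\circ\bS$.
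\item At $\hbar=0$, $\bS$ is quantum multiplication by an invertible element $z\in H[q^{\pm1}]$.
\item $\bS(1)=\sum_{d\geq -a_0}q^ds_d$ with $s_d\in H[\hbar]$, and, up to a sign which we absorb in $\bS$,
\[
s_{-a_0}|_{p_0}=\prod_{i=1}^n\prod_{j=0}^{w_i-1}(w_it-j\hbar).
\]
\end{enumerate}
\end{proposition}

Property (3) is the equivariant form of the leading term computed by McDuff and Tolman. We recall the reason for it. For an invariant almost complex structure, the section given by $p_0$ is the unique holomorphic section of least area (\cite[Section 3]{MT06}). By monotonicity, it is also the unique one of least vertical Chern number, and this number is $-\iota a_0$. Its normal bundle has no sections. The obstruction space $\bigoplus_i\rH^1(\cO(-w_i))$ has the weights $w_it-j\hbar$ with $1\leq j\leq w_i-1$. By the obstruction bundle formula (\cite[Section 7.2]{MS12}), $s_{-a_0}$ is $[p_0]$ times the product of these weights.

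\begin{example}
The following case illustrates our sign conventions. For $M=\PP^1$ with weights $\pm2$, we have $x*x=t^2+q$ and $[p_0]=x+t$. The shift operator is given by $\bS(1)=q^{-1}(2t-\hbar)[p_0]+1$ and $\bS(x)=D\,\bS(1)$.
\end{example}

\section{The spectral curve and the fixed lines}

\subsection{Components of the spectral curve}
Let $\cA=(H[q],*)/(t-1)$. This algebra is finite and free over $\CC[q]$, and $\cA/q\cA$ is the algebra of functions on $M^T$. Hence $\operatorname{Spec}\cA$ is a reduced curve. It is finite over the $q$-line and \'etale over $q=0$, where its fiber is $M^T$.

By a \emph{component} we mean the smooth projective model $\Sigma$ of an irreducible component of this curve. The zeros of $q$ on $\Sigma$ are simple and form a subset $I(\Sigma)\subset M^T$. These subsets partition $M^T$. A class $\alpha\in H$ defines a rational function on $\Sigma$, also denoted by $\alpha$. It is regular where $q\neq\infty$, and its value at $p\in I(\Sigma)$ is $\alpha|_p$ with $t=1$. We write $u$ for the function defined by $x$. Applying \eqref{divisor} to $[p]$, we get the identity
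\begin{equation}\label{point}
(u-a_p)\,[p]=q\,C_p
\end{equation}
on every component.

\begin{lemma}\label{zeros}
Let $\alpha\in H^k$. At a pole of $q$ of order $e$, the function $\alpha$ has a pole of order at most $ke/\iota$. So either $\alpha$ vanishes identically on $\Sigma$, or it has at most $k|I(\Sigma)|/\iota$ zeros there, counted with multiplicity.
\end{lemma}
\begin{proof}
The $j$-th coefficient of the characteristic polynomial of $\alpha*$ is homogeneous of degree $jk$ in $\CC[t,q]$. So its degree in $q$ is at most $jk/\iota$, and therefore $\alpha=O(|q|^{k/\iota})$ as $q\to\infty$. The function $q$ has degree $|I(\Sigma)|$ on $\Sigma$.
\end{proof}

\begin{lemma}\label{poles}
Let $\Sigma$ be a component.
\begin{enumerate}
\item At a pole of $q$ of order $e$, the function $u$ either vanishes or has a pole of order exactly $e/\iota$.
\item $\sum_{p\in I(\Sigma)}a_p=0$.
\end{enumerate}
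In particular, if $u$ is constant on $\Sigma$, then $u=0$. Otherwise $|I(\Sigma)|\geq\iota\deg u$.
\end{lemma}
\begin{proof}
Fix a homogeneous basis of $H$ over $\CC[t]$. Let $X(t,q)$ be the matrix of $x*$, and let $S=S^0+\hbar S^1+\cdots$ be the matrix of $\bS$. Proposition \ref{shift} (1) says that
\[
\hbar\, q\partial_qS+X(t,q)\,S=S\,X(t-\hbar,q).
\]
The coefficient of $\hbar$ gives $q\partial_qS^0+[X,S^1]+S^0\partial_tX=0$.

Near a general point $(t,q)$, both $X$ and $S^0$ are diagonal in the basis of idempotents. Their entries are the branches of $u$ and $z$. Passing to this basis changes the derivatives only by commutators with diagonal matrices, and such commutators have zero diagonal. Hence $q\partial_qz=-z\,\partial_tu$ on each branch. By homogeneity, $t\partial_tu+\iota q\partial_qu=u$. Setting $t=1$, we obtain
\begin{equation}\label{lagr}
\frac{dz}{z}=\iota\,du-u\,\frac{dq}{q}\qquad\text{on }\Sigma.
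\end{equation}

The elements $z$ and $z^{-1}$ have degree zero, so their characteristic polynomials have coefficients in $\CC[t^\iota/q]$. Both are therefore bounded near the poles of $q$, and \eqref{lagr} is holomorphic at these points. Consider such a pole, of order $e$. If $u$ is finite there, the residue of \eqref{lagr} is $e$ times the value of $u$, so this value is zero. If $u$ has a pole of order $e'$, the most singular term of \eqref{lagr} is a nonzero multiple of $e-\iota e'$, so $e=\iota e'$. This proves (1).

The only remaining possible poles of \eqref{lagr} are the points $p\in I(\Sigma)$, with residues $-a_p$. This proves (2).
\end{proof}

For a point $P$ of a component with $q(P)\neq\infty$, let $C_P\in H^c$ be the class obtained by evaluating the first factor of $Z$ at $P$. Here we set $t=1$ and then homogenize to degree $c$. For $P=p\in M^T$ this is the class $C_p$. We have $C_P(P')=C_{P'}(P)$, and we denote this number by $Z(P,P')$.

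At $t=1$, any class can be written as $\alpha=\sum_r\alpha(r)[r]/e_r$. If $u(P)$ is not a level, then \eqref{point} gives
\begin{equation}\label{resolvent}
\alpha(P)=q(P)\sum_{r\in M^T}\frac{\alpha(r)\,C_P(r)}{e_r\,(u(P)-a_r)}=q(P)\int\frac{\alpha\, C_P}{u(P)-x}.
\end{equation}
Products under an integral sign are always cup products.

\subsection{The component through $p_0$}
From now on, $\Sigma$ denotes the component that contains $p_0$, and $I=I(\Sigma)$. The function $u$ is not constant on $\Sigma$, since $a_0\neq 0$. For $p\in I$, the function $[p]$ is nonzero at $p$. So \eqref{point} shows that $C_p$ is not identically zero on $\Sigma$.

\begin{proposition}\label{rational}
The function $u$ is an isomorphism $\Sigma\to\PP^1$. The levels $a_p$ with $p\in I$ are distinct, and
\[
q=\frac{\prod_{p\in I}(u-a_p)}{\kappa\, u^m},\qquad |I|=\iota+m,
\]
for some $\kappa\in\CC^*$ and $0\leq m\leq\iota$.
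\end{proposition}
\begin{proof}
Let $K$ be the degree of $u$ on $\Sigma$. By Lemma \ref{poles}, $q$ is finite on the fiber $u=a_0$. By \eqref{extreme}, its only zero on this fiber is the simple zero $p_0$. By \eqref{point}, the function $C_{p_0}$ has at least $K-1$ zeros on the fiber. By Lemma \ref{zeros}, it therefore vanishes at no more than $c|I|/\iota-(K-1)$ points of $I\setminus\{p_0\}$. The other points of $I\setminus\{p_0\}$ are partners of $p_0$. Lemmas \ref{lines} and \ref{poles} give
\[
n\geq |I|\Big(1-\frac{c}{\iota}\Big)+K-2\geq K(\iota-c)+K-2.
\]
By \eqref{range}, this forces $K=1$, and then $|I|\leq 2\iota$. The formula for $q$ follows from Lemma \ref{poles} (1).
\end{proof}

\begin{proposition}\label{decouple}
Let $p\in I$. Then every partner of $p$ lies in $I$ or has level zero.
\end{proposition}
\begin{proof}
On a component where $u$ is constant, all levels are zero. So let $\Sigma'\neq\Sigma$ be a component on which $u$ is not constant, and put $I'=I(\Sigma')$. It suffices to show that $Z$ vanishes identically on $\Sigma\times\Sigma'$. Suppose that it does not.

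Let $G$ be the set of $p\in I$ such that $C_p$ is not identically zero on $\Sigma'$. For general $P'\in\Sigma'$, the function $C_{P'}$ is nonzero on $\Sigma$ and vanishes on $I\setminus G$. By Lemma \ref{zeros}, $G$ is not empty. For $p\in G$, we count the partners of $p$ in $I$ and in $I'$:
\[
n\geq |I|\Big(1-\frac c\iota\Big)-1+|I'|\Big(1-\frac c\iota\Big)\geq 2(\iota-c)-1\geq n.
\]
So equality holds throughout. This has the following consequences.
\begin{itemize}
\item We have $n=4c-1$ and $|I|=|I'|=\iota=3c$.
\item On both components, $u$ has degree one and $q$ is a polynomial in $u$.
\item Each $p\in G$ has exactly $n$ partners in $I\cup I'$, and all zeros of $C_p$ on $\Sigma'$ lie in $I'$.
\end{itemize}

Call a level \emph{shared} if it occurs both in $I$ and in $I'$. Let $p\in G$. By \eqref{point}, $qC_p$ vanishes at the point of $\Sigma'$ where $u=a_p$. So this point lies in $I'$, and $a_p$ is shared.

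On the other hand, exactly $2\iota-(n+1)=2c$ points of $I\cup I'$ are neither $p$ nor partners of $p$. By Lemma \ref{lines}, each shared level carries at least one of these points. Hence there are at most $2c$ shared levels. It follows that $|I\setminus G|\geq c$. It also follows that $q$ is given by different polynomials on $\Sigma$ and on $\Sigma'$.

Take $P'\in\Sigma'$ general, and let $P\in\Sigma$ be the point with $u(P)=u(P')$. Then $P\notin I$ and $q(P)\neq q(P')$. Applying \eqref{resolvent} at $P$ to $C_{P'}$, and at $P'$ to $C_P$, we get
\[
\frac{Z(P,P')}{q(P)}=\int\frac{C_P\,C_{P'}}{u(P)-x}=\frac{Z(P,P')}{q(P')}.
\]
So $Z(P,P')=0$. The function $C_{P'}$ on $\Sigma$ thus vanishes at $P$ and on $I\setminus G$. It has at least $c+1$ zeros, which contradicts Lemma \ref{zeros}.
\end{proof}

\subsection{A factorization}
We now restore the variable $t$. Let $\alpha\in H^k$. By Lemma \ref{zeros} and Proposition \ref{rational}, the function $\alpha$ on $\Sigma$ is a Laurent polynomial in $u$ with exponents between $-k$ and $k$. Let $\varphi_\alpha(u)\in\CC[t,u^{\pm1}]$ be its homogenization of degree $k$. The map $\alpha\mapsto\varphi_\alpha$ is $\CC[t]$-linear, and $\varphi_\alpha(a_pt)=\alpha|_p$ for $p\in I$. (If some $p\in I$ has level zero, then $m=0$ and $\varphi_\alpha$ is a polynomial.)

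\begin{notation}
Put
\[
C(u)=(\varphi\otimes1)Z\in H[u^{\pm1}],\qquad R(u,v)=\int\frac{C(u)}{v-x},\qquad f(v)=\prod_{p\in I}(v-a_pt).
\]
\end{notation}

\begin{proposition}\label{factor}
\begin{enumerate}
\item For every class $\alpha$ of degree at most $c$,
\[
\int\frac{\alpha\, C(u)}{v-x}=\varphi_\alpha(v)\,R(u,v).
\]
\item We have $R(u,v)=N(u,v)/f(v)$, where $N\in\CC[t,u^{\pm1},v^{\pm1}]$ is homogeneous of degree $m$ and $N(u,u)=\kappa u^m$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{zeros}, a class in $H^c$ that vanishes on $I$ vanishes on $\Sigma$. So, on $H^c$, evaluation at $P\in\Sigma$ is a linear combination of the evaluations at the points of $I$. Hence $C_P$ is a linear combination of the classes $C_p$ with $p\in I$.

(1) By this remark and homogeneity, we may replace $C(u)$ by $C_p$ with $p\in I$ on both sides. The polynomial $h(u)=u^c\varphi_\alpha(u)$ has degree at most $2c$. Consider the cup product
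\[
\eta=\big(x^c\alpha-h(x)\big)\,C_p .
\]
It vanishes on $I$. By Proposition \ref{decouple}, it therefore vanishes at all fixed points of nonzero level. Its degree is at most $3c<n$. So $\int\eta/(v-x)=v^{-1}\int\eta=0$. For the same reason of degree,
\[
\int\frac{v^c-x^c}{v-x}\,\alpha\, C_p=0,\qquad \int\frac{h(v)-h(x)}{v-x}\,C_p=0.
\]
These three equalities give $v^c\int\alpha C_p/(v-x)=h(v)\int C_p/(v-x)$, as required.

(2) By the first paragraph and Proposition \ref{decouple}, $C(u)$ vanishes at every fixed point outside $I$ of nonzero level. So $vf(v)R(u,v)$ is a polynomial in $v$. Its coefficients lie in $\CC[t,u^{\pm1}]$, because $R=\sum_{j\geq0} v^{-j-1}\int x^jC(u)$. The degree of $R$ is $c-1-n=-\iota$, so $N$ has degree $m$. Finally, \eqref{resolvent} with $\alpha=1$ gives $R(u,u)=1/q$ on $\Sigma$. By Proposition \ref{rational}, this means $N(u,u)=\kappa u^m$.
\end{proof}

\section{Weights at the extremal fixed point}
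In this section we set $\hbar=1$. Let $\cB$ be the localization of $\CC[t,u]$ at the polynomials that are monic in $u$. Comparing leading coefficients in $u$ shows that $\cB\cap\CC(t)=\CC[t]$.

Put $\rho(u,t)=R(u-1,u)$. By Proposition \ref{factor} (2), for some $b\geq0$ we have
\begin{equation}\label{rho}
\rho(u,t)=\frac{F(u,t)}{u^b(u-1)^b\,f(u)},
\end{equation}
where $F\in\CC[t,u]$ has top homogeneous part $\kappa u^{m+2b}$. In particular, $\rho$ is a unit of $\cB$. Put
\[
u_k=a_0t+k,\qquad J_k(t)=\prod_{j=1}^k\rho(u_j,t)\quad(k\geq0).
\]
Since $a_0\neq 0$, formula \eqref{rho} shows that each $J_k$ is a well-defined nonzero element of $\CC(t)$.

\subsection{The solution attached to $p_0$}
By a \emph{solution} we mean a $\CC[t]$-linear map $\Lambda:H[q^{\pm1}]\to\CC(t)$ that satisfies $\Lambda\circ D=a_0t\,\Lambda$ and vanishes on $q^kH$ for all large $k$.

\begin{lemma}\label{solution}
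There is a unique solution $\Lambda$ with $\Lambda(1)=1$, and every solution is a $\CC(t)$-multiple of it. Put $\ell_k(\alpha)=\Lambda(q^{-k}\alpha)$ for $\alpha\in H$. Then $\ell_k=0$ for $k<0$, $\ell_0(\alpha)=\alpha|_{p_0}$, and
\[
\ell_k(\alpha)=J_k(t)\,V_\alpha(u_k,t)\quad(k\geq1),\qquad\text{where}\quad V_\alpha(u,t)=\frac{1}{\rho(u,t)}\int\frac{\alpha\,C(u-1)}{u-x}\in\cB .
\]
In particular, $\ell_k(1)=J_k$.
\end{lemma}
\begin{proof}
By \eqref{divisor}, the equation $\Lambda\circ D=a_0t\,\Lambda$ is equivalent to
\[
\ell_k\big((u_k-x)\alpha\big)=\ell_{k-1}(A\alpha)\qquad\text{for all }k\in\ZZ,\ \alpha\in H.
\]
For $k\neq0$, the class $u_k-x$ is invertible in $H\otimes_{\CC[t]}\CC(t)$. For $k=0$, it vanishes at $p_0$ and at no other fixed point. So $\ell_k=0$ for $k<0$, the functional $\ell_0$ is an arbitrary multiple of restriction to $p_0$, and $\ell_0$ determines the other $\ell_k$.

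Suppose that $\ell_{k-1}(\gamma)=J_{k-1}\varphi_\gamma(u_{k-1})$ for all $\gamma$ of degree at most $c$. This holds for $k=1$. The K\"unneth factors of $Z$ have degree at most $c$, so $\ell_{k-1}(A\alpha)=J_{k-1}\int\alpha\,C(u_{k-1})$. The recursion then gives the stated formula for $\ell_k$. By Proposition \ref{factor} (1), it follows that $\ell_k(\gamma)=J_k\varphi_\gamma(u_k)$ for $\deg\gamma\leq c$. This completes the induction.

Finally, $V_\alpha\in\cB$ because the characteristic polynomial of cup product with $x$ is monic.
\end{proof}

Put $g(t)=\prod_{i=1}^n\prod_{j=0}^{w_i-1}(w_it-j)$.

\begin{lemma}\label{contiguous}
There is a nonzero $\sigma\in\cB$ such that, for all large $k$,
\begin{equation}\label{cont}
g(t)\,J_k(t-1)=J_{k-a_0}(t)\,\sigma(u_{k-a_0},t).
\end{equation}
\end{lemma}
\begin{proof}
Define $\Lambda'(\beta)$ by substituting $t+1$ for $t$ in $\Lambda(q^{a_0}\bS\beta)$. We have $q^{a_0}D=(D-a_0)q^{a_0}$. Together with Proposition \ref{shift} (1), this shows that $\Lambda'$ is a solution. By Proposition \ref{shift} (3), $\Lambda'(1)=g(t+1)$. Hence $\Lambda'=g(t+1)\Lambda$.

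We evaluate this equality at $q^{-k}$ and substitute $t-1$ for $t$. The result is
\[
g(t)\,J_k(t-1)=\sum_d\ell_{k-a_0-d}(s_d),
\]
where the sum is over a finite set independent of $k$. For fixed $d$ and large $j$, we have $J_{j-d}/J_j=\pi_d(u_j,t)$. Here $\pi_d\in\cB$ is a finite product of integer translates of $\rho^{\pm1}$ in the variable $u$. By Lemma \ref{solution}, equation \eqref{cont} holds with
\[
\sigma(u,t)=\sum_d\pi_d(u,t)\,V_{s_d}(u-d,t).
\]
The left side of \eqref{cont} is nonzero, so $\sigma\neq 0$.
\end{proof}

\begin{lemma}\label{oresato}
The polynomial $F$ does not depend on $t$. Consequently
\[
\rho(u,t)=\frac{\kappa\prod_{\theta\in\CC}(u-\theta)^{n_\theta}}{f(u)},
\]
where the $n_\theta$ are integers, almost all zero, with $\sum_\theta n_\theta=m$ and $n_\theta\geq0$ for $\theta\notin\ZZ$.
\end{lemma}
\begin{proof}
Divide \eqref{cont} by the same equation for $k-1$, and note that $u_{k-a_0}=a_0(t-1)+k$. The result holds for infinitely many $k$, so
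\[
\frac{\rho(u,t-1)}{\rho(u,t)}=\frac{\sigma(u,t)}{\sigma(u-1,t)}
\]
as rational functions.

Group the irreducible polynomials that are monic in $u$ into orbits under $u\mapsto u+1$. On each orbit, the orders of the right side add up to zero. The orbits of $u$ and of $u-a_pt$ are preserved by $t\mapsto t-1$, because $a_p\in\ZZ$. By \eqref{rho}, the substitution $t\mapsto t-1$ therefore permutes the finitely many orbits that contain a factor of $F$.

So an irreducible factor $\pi$ of $F$ satisfies $\pi(u,t-k)=\pi(u+l,t)$ for some integers $k>0$ and $l$. Then $\pi$ is a polynomial in $ku-lt$. Its top homogeneous part divides a power of $u$, so $l=0$.
\end{proof}

\subsection{The weights at $p_0$ and the index gap}
For $p\in I$, put $d_p=a_0-a_p$. By Proposition \ref{rational} and \eqref{extreme}, the numbers $d_p$ with $p\neq p_0$ are distinct integers between $1$ and $2a_0$.

\begin{proposition}\label{weights}
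The weights $w_1,\dots,w_n$ at $p_0$ satisfy the following identity in $\CC(y)$:
\begin{equation}\label{cyclo}
\prod_{i=1}^n(y^{w_i}-1)\cdot\prod_\theta\big(y^{a_0}-e^{2\pi\sqrt{-1}\,\theta}\big)^{n_\theta}=\prod_{p\in I\setminus\{p_0\}}(y^{d_p}-1).
\end{equation}
\end{proposition}
\begin{proof}
Fix a logarithm of $\kappa$, and consider the meromorphic functions
\[
\Psi(u,t)=\kappa^u\,\frac{\prod_\theta\Gamma(u-\theta+1)^{n_\theta}}{\prod_{p\in I}\Gamma(u-a_pt+1)},\qquad \Psi_0(t)=\Psi(a_0t,t).
\]
By Lemma \ref{oresato}, $J_k(t)=\Psi(u_k,t)/\Psi_0(t)$. So \eqref{cont} becomes
\begin{equation}\label{content}
g(t)\,\frac{\Psi_0(t)}{\Psi_0(t-1)}=\sigma(u,t)\,\frac{\Psi(u,t)}{\Psi(u,t-1)}
\end{equation}
at $u=u_{k-a_0}$, for all large $k$. The levels are integers, so both sides are rational functions and the right side lies in $\cB$. Thus \eqref{content} holds identically, and its left side lies in $\cB\cap\CC(t)=\CC[t]$.

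Explicitly, the left side of \eqref{content} is
\[
\kappa^{a_0}\,\frac{\prod_{i=1}^n\prod_{j=0}^{w_i-1}(w_it-j)\cdot\prod_\theta\prod_{j=0}^{a_0-1}(a_0t-\theta-j)^{n_\theta}}{\prod_{p\in I}\prod_{j=0}^{d_p-1}(d_pt-j)}.
\]
Its degree is $\iota a_0+ma_0-\sum_{p\in I}d_p=\sum_{p\in I}a_p$, which is zero by Lemma \ref{poles} (2). So it is a nonzero constant, and its divisor on $\CC$ is zero. Push this divisor forward along $t\mapsto y=e^{2\pi\sqrt{-1}\,t}$. We find that the two sides of \eqref{cyclo} have the same divisor on $\CC^*$. Both are quotients of monic polynomials that do not vanish at $0$, so they are equal.
\end{proof}

\begin{proposition}\label{mainpr}
There is no monotone Hamiltonian GKM manifold with $c\geq2$ and $n\geq4c-1$. Consequently Theorem \ref{mainthm} holds.
\end{proposition}
\begin{proof}
Suppose that such a manifold exists. Comparing the orders of the two sides of \eqref{cyclo} at $y=1$ gives
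\[
n+\sum_{\theta\in\ZZ}n_\theta=\iota+m-1.
\]
Since $\sum_\theta n_\theta=m$, it follows that $\sum_{\theta\notin\ZZ}n_\theta=c$. All terms of this last sum are nonnegative.

Let $\theta\notin\ZZ$ with $n_\theta>0$, and put $\zeta=e^{2\pi\sqrt{-1}\,\theta}$. In \eqref{cyclo}, only the factor $y^{a_0}-1$ can have a negative exponent. So every solution of $y^{a_0}=\zeta$ is a zero of the right side. In particular, $\zeta$ is a root of unity, of some order $\delta\geq2$. The equation $y^{a_0}=\zeta$ has a solution of exact order $\delta a_0$, so $\delta a_0$ divides some $d_p$ with $p\neq p_0$. As $d_p\leq 2a_0$, we get $\delta=2$, that is, $\zeta=-1$.

Hence the left side of \eqref{cyclo} vanishes to order at least $c$ at a primitive $2a_0$-th root of unity. The right side vanishes there to order at most one, because at most one $d_p$ equals $2a_0$. So $c\leq1$, which is a contradiction.

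This proves Theorem \ref{mainthm} (1). Part (2) follows from the theorem of Kobayashi and Ochiai (\cite{KO73}), by which a smooth Fano variety of dimension $n$ and index at least $n$ is $\PP^n$ or a smooth quadric.
\end{proof}

\end{document}
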